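# Slow Traveling Waves with Many Spikes in Integrate-and-Fire Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study traveling waves of a continuum network of leaky integrate-and-fire neurons. Computations of Avitabile, Davis and Wedgwood suggest that such a network carries arbitrarily slow waves, which pack arbitrarily many spikes into a bounded width and approach a stationary bump. For a class of couplings containing their Mexican hat kernels with excitatory mass less than one, we prove that this fails for every fixed synaptic time scale. The number of spikes and the inverse speed are at most doubly exponential in the mean synaptic time. This order is sharp. We construct waves with $m$ spikes for all large $m$, with speeds of order $1/m$ and with synaptic rates $\beta_m$ such that $\beta_m\log\log m$ tends to an explicit constant determined by the limiting bump.

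## 1. Introduction

This paper deals with traveling wave solutions of the integrate-and-fire network

$$
\partial_t v=-v+I+\sum_j\int_{\mathbb R}w(x-y)\,\alpha(t-t_j(y))\,dy-\sum_j\delta(t-t_j(x)),\qquad x\in\mathbb R. \tag{1.1}
$$

Here $v(x,t)$ is the voltage of the neuron at $x$. At the time $t_j(x)$ this neuron reaches the threshold $1$ for the $j$th time, emits a spike, and is reset to $0$. The constant $I<1$ is the rest state and $w$ is the coupling. The probability density $\alpha$ on $[0,\infty)$ describes the synaptic current. The standard choice is

$$
\alpha(t)=\beta e^{-\beta t},\qquad w(x)=a_1e^{-b_1|x|}-a_2e^{-b_2|x|},\qquad a_1>a_2\ge0,\quad b_1>b_2>0. \tag{1.2}
$$

A neuron with constant input $y$ fires at the rate

$$
f(y)=\Big(\log\frac{y}{y-1}\Big)^{-1}\ \text{ for } y>1,\qquad f(y)=0\ \text{ for } y\le1 .
$$

Localized persistent activity, a model of working memory, is therefore usually described by the bump solutions of the rate equation

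$$
u=I+w*f(u). \tag{1.3}
$$

Our aim is to decide whether these bumps are limits of traveling waves of (1.1).

Bumps in rate equations go back to Amari [1], and Laing and Chow [9] studied them in integrate-and-fire networks. Waves in which each neuron fires once were analyzed by Ermentrout [5] and Bressloff [3]. Oşan, Curtu, Rubin and Ermentrout [10] gave a framework for arbitrary sets of spike times. They proved an existence theorem for one spike, and studied two-spike waves and infinite trains by analysis and numerics.

The closest work is that of Avitabile, Davis and Wedgwood [2], who computed waves of (1.1)–(1.2) with more than $200$ spikes. They report that the waves carry a "seemingly arbitrary number of spikes" within the width of a bump, at an "arbitrarily slow speed", and they propose these waves as the building blocks of the bump attractor. Their approach was extended to neurons with a slow ionic current in [7]. To our knowledge, it has remained open whether such families continue indefinitely.

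We show that they do not. For a fixed $\alpha$, a wave of bounded width has a bounded number of spikes. If (1.3) has no constant active state, there is even a positive lower bound for the speeds of all waves with finitely many spikes. On the other hand, waves with any large number $m$ of spikes exist when $\beta$ is allowed to decrease like $1/\log\log m$.

The obstruction comes from the edges of the wave. An interspike interval is determined mostly by the input near its end. Hence a neuron fires more often under a rising input than under a falling one. Because $f$ has a logarithmic singularity, a wave of speed $c$ has a surplus of about $\log\log(1/c)$ spikes on its rising side. The evenness of $w$ forces this surplus to be offset by the synaptic lag.

Evenness enters through an integral identity of the kind used by Ermentrout and McLeod [6] for fronts of rate equations. For the existence result, we generate the spikes step by step from the leading edge and adjust the speed by continuity. Xu, Ji, Mei and Yin [11, Section 5] used this technique for sharp waves of degenerate diffusion equations with delay. Since (1.1) couples each spike to the later ones as well, we combine it with a degree argument.

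Section 2 states the results and Section 3 contains the a priori estimates. Nonexistence is proved in Section 4, the asymptotic law in Section 5, and existence in Section 6. Section 7 verifies all hypotheses for a concrete kernel.

## 2. Main results

We look for solutions $v=\nu(ct-x)$ with $c>0$ and $t_j(x)=(x+x_j)/c$ for $1\le j\le m$. From now on $x$ denotes the wave variable. Let $K$ be the probability measure with density $c^{-1}\alpha(y/c)$, and let $\mu=c\sum_j\delta_{x_j}$. Then (1.1) becomes

$$c\nu'=-\nu+I+K*w*\mu-\mu .$$

Its only bounded solution is $\nu=V-r$, where

$$
r(x)=\sum_{x_j<x}e^{-(x-x_j)/c},\qquad V=I+K*w*r. \tag{2.1}
$$

**Definition 2.1.** An *$m$-spike wave* consists of a speed $c>0$ and points $x_1<\dots<x_m$ such that

$$
V-r\le1\ \text{ on }\mathbb R,\qquad V(x_j)-r(x_j)=1\quad(1\le j\le m). \tag{2.2}
$$

We call $V$ its *profile* and $x_m-x_1$ its *width*.

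This definition allows the voltage to graze the threshold between spikes. The waves that we construct satisfy $V-r<1$ away from the points $x_j$.

Throughout, $\theta=1-I>0$, and we assume:

- **(W1)** $w$ is even and $C^2$ on $[0,\infty)$, $w(0)>0$, and $w,w',w''$ decay exponentially;
- **(W2)** $w''\ge\gamma w$ on $(0,\infty)$ for some $\gamma>0$;
- **(W3)** $\omega:=\int_{\mathbb R}\max(w,0)<1$.

Every kernel in (1.2) satisfies (W1), and satisfies (W2) with $\gamma=b_1^2$. By (W2) and the decay of $w$, we have $w'(x)<0$ whenever $x\ge0$ and $w(x)>0$. In the sense of distributions,

$$w''=w_2-k\delta_0,$$

where $k=-2w'(0+)>0$ and $w_2\ge\gamma w$ is continuous.

In some statements we also assume that (1.3) has no constant active state:

- **(H)** $I+Wf(y)<y$ for all $y\ge1$, where $W=\int_{\mathbb R}w$.

**Definition 2.2.** A *bump* is a continuous solution $u$ of (1.3) for which $\{u>1\}$ is nonempty and bounded. It is *simple* if this set is an interval. A simple bump is *nondegenerate* if every bounded continuous solution of $\psi=w*(f'(u)\psi)$ is a multiple of $u'$. Here $f'(u)=0$ where $u\le1$.

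A bump is $C^2$, and $u''=w_2*f(u)\ge\gamma\theta$ wherever $u=1$. Hence $\{u=1\}$ is finite, and $u'\ne0$ at its first and last points. For a bump or a wave profile, put

$$
\mathcal S(u)=-\int_{\{u>1\}}u'',\qquad
\mathcal D(u)=\int_{\{u>1\}}f'(u)\,u'^2=-\int_{\mathbb R} f(u)\,u'',\qquad
\Lambda(u)=\frac{2\mathcal D(u)}{\mathcal S(u)}. \tag{2.3}
$$

The two formulas for $\mathcal D$ agree by integration by parts on each component of $\{u>1\}$. For a bump, $\mathcal S(u)=\sum_{u(x)=1}|u'(x)|$ and $0<\Lambda(u)<\infty$.

**Theorem 2.1 (Nonexistence of slow waves).** *Let $\alpha$ be any probability density with finite mean $T=\int_0^\infty t\alpha(t)\,dt$.*

*(i) If (H) holds, there is $C=C(w,I)$ such that every wave, with any number of spikes, satisfies*

$$
c\ge\exp\big(-e^{C(1+T)}\big). \tag{2.4}
$$

*(ii) Whether or not (H) holds, for every $R_1$ there is $C=C(w,I,R_1)$ such that every wave of width at most $R_1$ satisfies (2.4) and $m\le\exp(e^{C(1+T)})$.*

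In the next two theorems $\alpha(t)=\beta e^{-\beta t}$, and $\beta$ may vary from wave to wave.

**Theorem 2.2 (Double-logarithmic law).**

*(i) Consider all waves if (H) holds, or else all waves of width at most $R_1$. For small $c$, the number $\Lambda(V)$ lies between two positive constants, and*

$$\beta\log\log(1/c)=\Lambda(V)+o(1)\quad\text{uniformly as }c\to0 .$$

*(ii) Consider a sequence of waves with $x_1=0$, bounded widths and $m\to\infty$. Along a subsequence, there is a bump $u$ such that*

$$
V\to u\ \text{ in }C^1(\mathbb R),\qquad cm\to\int_{\mathbb R}f(u),\qquad \beta\log\log m\to\Lambda(u). \tag{2.5}
$$

**Theorem 2.3 (Existence of waves with many spikes).** *There is $\theta_0=\theta_0(w)>0$ such that, for every $I\in(1-\theta_0,1)$, some simple bump $u$ has the following property. For every sufficiently large $m$ there are $\beta_m>0$ and an $m$-spike wave with rate $\beta_m$, and these waves satisfy (2.5) as $m\to\infty$.*

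*For arbitrary $I<1$, every nondegenerate simple bump has the same property.*

**Corollary 2.4 (A Mexican hat network).** *Let $w(x)=11e^{-5|x|}-7e^{-3.5|x|}$ and $I=0.9$. Then (W1)–(W3) and (H) hold, and one can take $\theta_0>0.1$. Thus the wave speeds are bounded away from zero for each fixed $\beta$, while $m$-spike waves with $c\asymp1/m$ exist for all large $m$ at suitable rates $\beta_m\asymp1/\log\log m$.*

**Remark 2.1.** Theorem 2.3 shows that the doubly exponential order in Theorem 2.1 cannot be improved. The results do not contradict the computations in [2], since $\log\log200<1.7$. We make no claim about stability, and we do not determine the full set of rates $\beta$ admitting an $m$-spike wave.

## 3. A priori estimates

We use the shifted rate function

$$
g(y)=f(1+y)=\int_0^1y^s(1+y)^{1-s}ds\quad(y\ge0),\qquad G(y)=\int_0^yg .
$$

It is increasing and strictly concave, with $g(0)=0$. For $y>0$ and $a,b\in\mathbb R$,

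$$
y<g(y)<y+\tfrac12,\qquad g'(y)=\frac{g(y)^2}{y(1+y)}\le\frac{g(y)}{y},\qquad |f(a)-f(b)|\le g(|a-b|). \tag{3.1}
$$

In Section 6 the sign of the synaptic lag will not be known in advance. We therefore call a *train* any solution of (2.1)–(2.2) in which $K$ is an arbitrary probability measure on $\mathbb R$. We write

$$
M=cm=\int r,\qquad L=\log\frac1c,\qquad d(K)=\int|y|\,dK(y),\qquad h=V-1,
$$

$$
V_j=V(x_j),\qquad h_j=V_j-1,\qquad I_j=(x_j,x_{j+1}],\qquad \tau_j=|I_j|/c .
$$

The letters $C$ and $\kappa$ denote large and small positive constants that do not depend on the train. All $o(1)$ terms are uniform as $c\to0$.

**Lemma 3.1.** *Let $A=1/(1-\omega)$. Every train satisfies $r\le A$, $V\le A$, and*

$$
\|V'\|_\infty+\|V''\|_\infty\le C,\qquad \|V'\|_1+\|V''\|_1\le CM, \tag{3.2}
$$

$$
h_1=0,\qquad h_{j+1}=V_je^{-\tau_j},\qquad \tau_j\ge\frac1{A(1+Cc)}. \tag{3.3}
$$

**Proof.** By (2.2), $r(x_j+)=r(x_j)+1=V_j$. Hence $r(x)=V_je^{-(x-x_j)/c}$ on $I_j$, and also on $(x_m,\infty)$ when $j=m$. This gives the recursion in (3.3), and

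$$\sup r=\max_jV_j\le\sup V\le1+\omega\sup r .$$

So $r,V\le A$. The bounds (3.2) follow from $V'=K*w'*r$ and $V''=K*(w_2*r-kr)$. Finally, since $1\le V_j\le A$,

$$1-\tau_j\le e^{-\tau_j}=\frac{V_{j+1}-1}{V_j}\le1-\frac1A+Cc\tau_j .\qquad\square$$

From now on $c$ is small. Define the instantaneous firing rate by $n=1/\tau_j$ on $I_j$ and $n=0$ outside $(x_1,x_m]$. Put

$$Z(x)=\int_{-\infty}^x(r-n),\qquad \bar V=I+K*w*n .$$

**Lemma 3.2.** *We have*

$$
\|Z\|_\infty+\|V-\bar V\|_{C^1}\le Cc,\qquad \|n-f(V)\|_\infty\le C/L. \tag{3.4}
$$

*Moreover, $h\le CcL$ outside $(x_1,x_m]$ and on every $I_j$ with $\tau_j\ge L$.*

**Proof.** We have $\int_{-\infty}^xr=c\,\#\{j:x_j<x\}-cr(x)$ and $\int_{I_j}n=c$. Hence $|Z|\le Cc$. The bound on $V-\bar V=K*w'*Z$ follows, because $w'\in L^1$ and $w''$ is a finite measure.

For $x\le x_1$ we have $h\le0$. Next consider an interval $I_j$ with $\tau_j\ge L$, or the half-line $(x_m,\infty)$ with $j=m$. At its points $x\ge x_j+cL$ we have $h\le r\le Ac$. Since $V$ is Lipschitz, $h\le CcL$ on the whole interval. In these cases both $n$ and $f(V)$ are at most $C/L$.

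If $\tau_j<L$, set $y_j=(1-e^{-\tau_j})^{-1}$, so that $f(y_j)=1/\tau_j$. By (3.3),

$$y_j=V_j+\frac{V_{j+1}-V_j}{1-e^{-\tau_j}}=V(x)+O(cL)\qquad\text{for }x\in I_j .$$

Now (3.1) gives $|n-f(V)|\le g(CcL)\le C/L$ on $I_j$. $\square$

In Lemmas 3.3 and 3.4 and Propositions 4.1 and 5.1 we fix constants $d_*$ and $R_1$ and assume that

$$
d(K)\le d_*,\qquad\text{and either (H) holds or } x_m-x_1\le R_1. \tag{3.5}
$$

A *block* is a connected component of $\{V>1-\theta/2\}$. Blocks are bounded because $V(\pm\infty)=I$.

**Lemma 3.3.** *The lengths of the blocks are at most a constant $R$, and $\kappa M\le\mathcal D(V)\le CM$.*

**Proof.** The kernel $J=K*w$ satisfies $\int J=W$ and $\int(1+|y|)|J(y)|\,dy\le C$. In particular,

$$|\bar V(x)-I|\le C/\operatorname{dist}(x,[x_1,x_m]).$$

So if the width is bounded, all blocks lie in one interval of bounded length.

Suppose instead that (H) holds. Then $y-I-Wf(y)\ge\kappa$ on $[1-\theta/2,A]$. For a block $B$, (3.4) gives

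$$\kappa|B|\le\int_B\big(V-I-Wf(V)\big)\le\int_B(J*n-Wn)+\frac{C|B|}L\le C+\frac{C|B|}L .$$

Here we used $\big|\int_B(n(x-y)-n(x))\,dx\big|\le|y|\,\|n\|_\infty$. Thus $|B|\le R$.

The upper bound on $\mathcal D$ follows from (3.2). For the lower bound, note that for every $j$ and $R'>0$,

$$\theta\le V_j-I\le C\sup_{|x-x_j|\le R'}f(V(x))+C/R'+C/L .$$

Fix $R'$ large. Then every spike lies within distance $R'$ of a block on which $\max h\ge\kappa$. By (3.3), an interval of length $R+2R'$ contains at most $C/c$ spikes. There are therefore at least $M/C$ such blocks. By the Cauchy–Schwarz inequality, each contributes at least $f'(A)\kappa^2/R$ to $\mathcal D$. $\square$

**Lemma 3.4.** *There are $d_0,\varepsilon_0>0$ such that, if $d(K)\le d_0$, then $\kappa M\le\mathcal S(V)\le CM$ and*

$$
|\{0<h\le y\}|\le CM\sqrt y,\qquad \int_{\{0<h\le y\}}|h'|\le CMy\qquad\text{for } c\le y\le\varepsilon_0/2. \tag{3.6}
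$$

**Proof.** By (W2), $\bar V''\ge\gamma(\bar V-I)-kK*n$. At a point where $|h|\le\varepsilon_0$, (3.4) and Jensen's inequality give

$$K*n\le C/L+g\big(\varepsilon_0+Cd(K)\big).$$

Hence we can fix $\varepsilon_0<\theta/2$ and $d_0$ so small that

$$
\bar V''\ge\kappa\quad\text{a.e. on }\{|h|\le\varepsilon_0\}. \tag{3.7}
$$

Consider the components of $\{|h|<\varepsilon_0\}$ that meet $\{0<h\le\varepsilon_0/2\}$. On each of them $h$ varies by at least $\varepsilon_0/2$, so by (3.2) there are at most $CM$ of them.

On such a component $\bar V$ is uniformly convex. On its intersection with $\{0<h\le y\}$, the values of $\bar V$ lie in an interval of length $Cy$. This intersection therefore has measure at most $C\sqrt y$, and the integral of $|\bar V'|$ over it is at most $Cy$. Since $|h'-\bar V'|\le Cc$, we obtain (3.6).

The upper bound on $\mathcal S$ follows from (3.2). For the lower bound, note that each component $(a,b)$ of $\{V>1\}$ contributes $V'(a)-V'(b)\ge V'(a)\ge0$ to $\mathcal S$. Take a block containing a spike. Let $p$ be its first point with $h=0$, and let $p'$ be the last point before $p$ with $h=-\varepsilon_0$. By (3.7), $\bar V$ is convex on $[p',p]$, so

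$$V'(p)\ge(\varepsilon_0-Cc)/R-Cc\ge\kappa .$$

This block contributes at least $\kappa$ to $\mathcal S$, and at least $M/C$ blocks contain a spike. $\square$

## 4. Nonexistence of slow waves

The surplus of spikes on the rising parts of a wave is measured by

$$\mathcal B=\int_{\mathbb R}nV'=\sum_{j<m}\frac{h_{j+1}-h_j}{\tau_j}.$$

We have $\int f(V)V'=0$ and $\int(r-n)V'=-\int ZV''$. Thus (3.2) and (3.4) give

$$
\mathcal B=\int(n-f(V))V'=O(M/L),\qquad \int rV'=\mathcal B+O(cM). \tag{4.1}
$$

The next proposition is the main estimate of the paper.

**Proposition 4.1.** *Under (3.5), if $d(K)\le d_0$, then*

$$\mathcal B=\tfrac12\,c\log L\,\big(\mathcal S(V)+o(M)\big).$$

**Proof.** Set $\varepsilon=cL\sqrt{\log L}$. Call $I_j$ *high* if $\sup_{I_j}h>\varepsilon$. By Lemma 3.2, $h\le\varepsilon$ outside the high intervals, and $\tau_j<L$ on each high interval. We split the integral $\int(n-f(V))V'$ accordingly.

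*Step 1: the complement of the high intervals.* On this set $n$ and $f(V)$ are at most $C/L$. The function $n$ is constant on each $I_j$, and $h\ge0$ at both ends of $I_j$. Hence $\int_{I_j}nh'=\int_{I_j}n\,(h_+)'$, where $h_+=\max(h,0)$. By (3.6), this set contributes at most

$$\frac CL\int_{\{0<h\le\varepsilon\}}|h'|\le CcM\sqrt{\log L}=o(cM\log L)$$

in absolute value.

*Step 2: one high interval.* For every $j<m$, the recursion (3.3) gives

$$\frac1{g(h_{j+1})}=\log\frac{V_{j+1}}{h_{j+1}}=\tau_j+\log\frac{V_{j+1}}{V_j}=\tau_j\,(1+O(c)).$$

Since $|h_{j+1}-h_j|\le Cc\tau_j$, it follows that

$$
\int_{I_j}(n-f(V))V'=e_j+O(c^2),\qquad e_j:=\int_{h_j}^{h_{j+1}}\big(g(h_{j+1})-g(y)\big)\,dy\ge0. \tag{4.2}
$$

On a high interval, $h$ varies by $O(cL)=o(\varepsilon)$. So $h>\varepsilon/2$ there, and by (3.1) each of $h$, $g(h)$ and $g'(h)$ is constant up to a factor $1+o(1)$. Consequently,

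$$e_j=\big(\tfrac12+o(1)\big)g'(h_j)(h_{j+1}-h_j)^2,\qquad |I_j|=(1+o(1))\frac c{g(h_j)} .$$

The bound on $h''$ gives

$$(h_{j+1}-h_j)^2=|I_j|\int_{I_j}h'^2+O(|I_j|^4).$$

Also $g'(h_j)|I_j|^4\le C(cL)^4/\varepsilon=O(c^2)$. Therefore

$$
e_j=\big(\tfrac12+o(1)\big)\,c\int_{I_j}\frac{g'(h)}{g(h)}\,h'^2+O(c^2). \tag{4.3}
$$

*Step 3: summation.* The errors $O(c^2)$ add up to $O(cM)$. The union of the high intervals contains $\{h>\varepsilon\}$ and is contained in $\{h>\varepsilon/2\}$. For $\varepsilon'\in\{\varepsilon/2,\varepsilon\}$, integration by parts and Fubini's theorem give

$$
\int_{\{h>\varepsilon'\}}\frac{g'(h)}{g(h)}\,h'^2=\int_{\varepsilon'}^A\frac{g'(y)}{g(y)}\,S(y)\,dy,\qquad S(y):=-\int_{\{h>y\}}h''\ge0. \tag{4.4}
$$

By (3.2) and (3.6), $|S(y)-\mathcal S(V)|\le CM\sqrt y$ on $[\varepsilon',A]$. Moreover, $g'/g\le1/y$ and

$$\log g(A)-\log g(\varepsilon')=\log L+O(1).$$

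So (4.4) equals $\mathcal S(V)\log L+O(M)$ for both values of $\varepsilon'$. Together with Steps 1 and 2, this proves the proposition. $\square$

Since $w'$ is odd, every train satisfies

$$
\int_{\mathbb R}r\,(w'*r)=0. \tag{4.5}
$$

**Proof of Theorem 2.1.** Here $d(K)=cT$. Take $d_*=1$ and $d_0\le1$, and let $c$ be small.

Suppose first that $cT\le d_0$. The function $w'*r$ has a uniformly bounded Lipschitz constant, and $V'=K*(w'*r)$. Hence $|V'-w'*r|\le CcT$. Now (4.1) and (4.5) give

$$
|\mathcal B|\le C(1+T)\,cM. \tag{4.6}
$$

On the other hand, Proposition 4.1 and Lemma 3.4 give $\mathcal B\ge\kappa cM\log L$. Thus $\log L\le C(1+T)$.

If $cT>d_0$, the same inequality holds because $\log L\le1/c<T/d_0$. This proves (2.4) for small $c$. After enlarging $C$, it holds for all $c$.

Finally, if the width is at most $R_1$, then (3.3) gives $m-1\le AR_1(C+1/c)$. The bound on $m$ follows. $\square$

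**Remark 4.1.** The obstruction persists for kernels satisfying only (W1), such as differences of Gaussians. Consider waves with bounded $T$, bounded widths, uniformly bounded profiles and $c\to0$. Their profiles cannot converge in $C^1$ to a function that crosses the level $1$ with nonzero slope at some point.

Indeed, Lemmas 3.1 and 3.2 and formulas (4.1)–(4.6) remain valid, with $A$ a bound for the profiles, and $M$ is bounded. We have

$$\mathcal B=G(h_m)+\sum_je_j+O(cM),$$

and we may discard $G(h_m)\ge0$ and all $e_j\ge0$ with $I_j$ not high. The crossing gives $S(y)\ge\kappa$ for small $y>0$. Hence $\mathcal B\ge\kappa c\log L-Cc$, which contradicts (4.6).

## 5. Asymptotic behavior of slow waves

For $\lambda\in\mathbb R$ define the probability measure $K_\lambda$ by

$$(K_\lambda*U)(x)=\int_0^\infty e^{-s}U(x-\lambda s)\,ds .$$

Then $d(K_\lambda)=|\lambda|$ and $(1+\lambda\partial_x)(K_\lambda*U)=U$. Waves with synaptic rate $\beta$ are exactly the trains with $K=K_\lambda$ and $\lambda=c/\beta>0$.

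**Proposition 5.1.** *Consider trains satisfying (3.5) with $K=K_\lambda$, where $\lambda$ has arbitrary sign. For small $c$ we have $\kappa\le\Lambda(V)\le C$ and*

$$\frac\lambda c=\Big(\frac1{\Lambda(V)}+o(1)\Big)\log L .$$

*In particular, $\lambda>0$.*

**Proof.** We have $w'*r=V'+\lambda V''$, so (4.5) reads $\int rV'=-\lambda\int rV''$. Also $\lambda V'''=w''*r-V''$ has $L^1$ norm at most $CM$. Therefore

$$\lambda\int(r-n)V''=-\int Z\,\lambda V'''=O(cM),\qquad \int(n-f(V))V''=O(M/L).$$

With (4.1) and (2.3), this gives

$$
\mathcal B=\lambda\big(\mathcal D(V)+O(M/L)\big)+O(cM). \tag{5.1}
$$

Since $\mathcal B=O(M/L)$ and $\mathcal D\ge\kappa M$, we obtain $|\lambda|\le C/L\le d_0$. So Lemma 3.4 and Proposition 4.1 apply. Inserting Proposition 4.1 into (5.1) and using $\mathcal S\asymp\mathcal D\asymp M$ completes the proof. $\square$

**Proof of Theorem 2.2.** (i) We only need an upper bound on $\lambda=c/\beta$. Since $r\le A$ and $r=0$ on $(-\infty,x_1]$,

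$$\theta=V(x_1)-I\le\frac1\lambda\int_0^\infty|(w*r)(x_1-y)|\,dy\le\frac A\lambda\int_0^\infty z|w(z)|\,dz .$$

So (3.5) holds for some $d_*$, and Proposition 5.1 gives the claim.

(ii) By (3.3), $c\to0$, and by Proposition 5.1, $\lambda\to0$. Along a subsequence, $V\to u$ in $C^1_{\rm loc}$ and $V''\to u''$ weak-$*$ in $L^\infty$.

The functions $n$ and $f(V)$ are supported in a fixed interval, by the proof of Lemma 3.3. By (3.4), both converge uniformly to $f(u)$. It follows that $\bar V$, and hence $V$, converges to $I+w*f(u)$ in $C^1(\mathbb R)$. So $u$ solves (1.3), and it is a bump because $u(0)=1>I$.

Next, $c(m-1)=\int n\to\int f(u)>0$, so $\log\log m/\log L\to1$. Since $\{u=1\}$ is finite, $\mathbf 1_{\{V>1\}}\to\mathbf 1_{\{u>1\}}$ in $L^1$. Hence $\mathcal S(V)\to\mathcal S(u)$, and likewise $\mathcal D(V)\to\mathcal D(u)$. Part (i) now gives (2.5). $\square$

## 6. Existence of waves with many spikes

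We write (1.3) as a fixed point problem in which the lag $\lambda$ is an additional unknown. We then show that the problem for $m$ spikes is a small perturbation of it.

We use the Leray–Schauder degree for maps of the form identity minus compact [4, Chapter 2], including homotopy invariance and reduction to a subspace containing the range of the compact part. We also use the index formula: if such a map is Fréchet differentiable at a zero with injective derivative, then that zero is isolated and has index $\pm1$.

Let $X=\{h\in C^1[0,1]:h(0)=h(1)=0\}$, with norm $\|h'\|_\infty$, and let

$$\mathcal P=\{h\in X:\ h>0\text{ on }(0,1),\ h'(0)>0>h'(1)\}.$$

In this section $h$ denotes an element of $X$. For $(h,\Delta,\lambda)\in\mathcal P\times(0,\infty)\times\mathbb R$, put

$$\rho(x)=g(h(x/\Delta))\,\mathbf 1_{[0,\Delta]}(x),\qquad P=K_\lambda*w*\rho,$$

$$
\Phi(h,\Delta,\lambda)=\big(h-\Pi[P(\Delta\,\cdot)],\ \ P(0)-\theta,\ \ P(\Delta)-P(0)\big). \tag{6.1}
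$$

Here $\Pi:C^1[0,1]\to X$ subtracts the affine interpolant of the end values.

A bounded open set $\Omega\subset X\times\mathbb R^2$ is *admissible* if there are $\varepsilon_1,s_0>0$ such that, on $\overline\Omega$,

$$\Delta\ge\varepsilon_1,\qquad h(s)\ge\varepsilon_1s(1-s),\qquad h'\ge\varepsilon_1\text{ on }[0,s_0].$$

On such a set $\Phi$ is continuous. It is identity minus compact because $P''$ is uniformly bounded.

**Lemma 6.1.** *If the first and third components of $\Phi$ vanish, then $\lambda=0$. The zeros of $\Phi$ correspond, through $u=I+P$, to the simple bumps with $\{u>1\}=(0,\Delta)$.*

**Proof.** The hypothesis means that $P(\Delta s)-P(0)=h(s)$. Hence $\int\rho P'=0$, and

$$0=\int\rho\,(w'*\rho)=\int\rho\,(P'+\lambda P'')=-\lambda\int_0^\Delta g'(P-P(0))\,P'^2 .$$

So $\lambda=0$.

Suppose also that $P(0)=\theta$. Outside $[0,\Delta]$ we have $P''\ge\gamma P$, so $P$ has no positive local maximum there. Since $P(\pm\infty)=0$, we get $P<\theta$ outside $[0,\Delta]$. Thus $\rho=f(I+P)$ on $\mathbb R$, and $I+P$ is a simple bump. The converse follows from the remarks after Definition 2.2. $\square$

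Next we generate the spikes from a trial profile. Let $\delta_m=\sqrt{\log m}/m$, and set

$$H(x)=h(x/\Delta)+\delta_m\,x/\Delta\ \text{ on }[0,\Delta],\qquad H=\delta_m\ \text{ on }(\Delta,\infty).$$

The tilt $\delta_m$ will be large enough to make the last spike an upward crossing of the threshold, and small enough to prevent a further spike.

**Lemma 6.2.** *Let $\Omega$ be admissible. For large $m$ there are $c>0$ and $0=x_1<\dots<x_m=\Delta$, depending continuously on the point of $\overline\Omega$, such that the function $r$ in (2.1) satisfies*

$$
H(x_j)=r(x_j)\quad(1\le j\le m),\qquad H<r\ \text{ elsewhere in }[0,\Delta]. \tag{6.2}
$$

*Uniformly on $\overline\Omega$, we have $c\asymp1/m$, $r\le C$, and $\sup_x\big|\int_{-\infty}^x(r-\rho)\big|\to0$.*

**Proof.** Choose $A'$ with $1+H\le A'$ on $\overline\Omega$ for all $m$. Put $C_1=4A'\sup_\Omega\Delta$, and let $0<c\le C_1/m$.

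For large $m$ we have $H+cH'>0$ on $(0,\infty)$, with one-sided derivatives at $\Delta$. Indeed, $H'>0$ on $[0,s_0\Delta]$, while $H\ge s_0\delta_m\gg c$ on the rest. Hence

$$p_c(x)=x+c\log H(x),\qquad q_c(x)=x+c\log(1+H(x))$$

are strictly increasing. Moreover $p_c<q_c$, and $p_c$ maps $(0,\infty)$ onto $\mathbb R$. Starting from $x_1=0$, define successively

$$x_{j+1}=p_c^{-1}(q_c(x_j))>x_j .$$

This is the recursion in (3.3) for the function $1+H$. By induction, $H(x_j)=r(x_j)$. On $(x_j,x_{j+1})$ we have $p_c<q_c(x_j)$, which says that $H<r$.

The points $x_j$ are continuous in $(c,h,\Delta)$, and for $j\ge2$ they are strictly increasing in $c$. To see the latter, let $c'>c$ and assume $x_j'\ge x_j$. Then

$$p_{c'}(x_{j+1})=q_{c'}(x_j)-(c'-c)\tau_j<q_{c'}(x_j')=p_{c'}(x_{j+1}').$$

For fixed $m$, induction on $j$ shows that $x_m\to0$ as $c\to0$. The proof of (3.3) gives $\tau_j\ge1/(2A')$, so $x_m>\Delta$ when $c=C_1/m$. There is therefore exactly one $c<C_1/m$ with $x_m=\Delta$, and it depends continuously on $(h,\Delta)$.

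We have $r\le A'$. The estimates for $Z$ and $n$ in Lemma 3.2 used only this bound, the Lipschitz bound on the profile, and the threshold conditions. Applied to $1+H$, they give $|Z|\le Cc$ on $\mathbb R$ and $|n-g(H)|\le C/L$ on $[0,\Delta]$. Hence $n-\rho\to0$ uniformly, and $c(m-1)=\int n=\int\rho+o(1)$. Since $\int\rho\ge\kappa$ on $\overline\Omega$, the remaining claims follow. $\square$

**Proposition 6.3.** *Let $\Omega$ be admissible. Suppose that $\Phi$ has exactly one zero in $\overline\Omega$, that it lies in $\Omega$, and that $\deg(\Phi,\Omega,0)\ne0$. Then the corresponding bump $u$ has the property stated in Theorem 2.3.*

**Proof.** With $r$ from Lemma 6.2, let $P_m=K_\lambda*w*r$ and

$$\Phi_m=\big(h-\Pi[P_m(\Delta\,\cdot)],\ \ P_m(0)-\theta,\ \ P_m(\Delta)-P_m(0)-\delta_m\big).$$

This map is continuous and identity minus compact. By Lemma 6.2,

$$\|P_m-P\|_{C^1(\mathbb R)}\le C\sup_x\Big|\int_{-\infty}^x(r-\rho)\Big|\to0$$

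uniformly on $\overline\Omega$. Thus $\Phi_m\to\Phi$ uniformly, and $\Phi_m$ has a zero in $\Omega$ for all large $m$. By compactness these zeros converge to the zero of $\Phi$. Hence $V=I+P_m\to u$ in $C^1(\mathbb R)$.

At a zero of $\Phi_m$ we have $V=1+H$ on $[0,\Delta]$, so (6.2) gives (2.2) on that interval. It remains to check (2.2) outside.

The bump $u$ has nonzero slopes at its edges, is less than $1$ beyond them, and tends to $I$ at infinity. So for large $m$ we have $V<1$ on $(-\infty,0)$ and on $[\Delta+\kappa,\infty)$, while

$$V(x)-1\le\delta_m-\kappa(x-\Delta)\qquad\text{on }[\Delta,\Delta+\kappa].$$

If $x>\Delta$ and $V(x)\ge1$, then $x-\Delta\le\delta_m/\kappa$. At such a point,

$$r(x)\ge e^{-\delta_m/(\kappa c)}\ge e^{-C\sqrt{\log m}}>\delta_m\ge V(x)-1 .$$

Thus $V-r<1$ outside $[0,\Delta]$.

We have obtained a train with $K=K_\lambda$, bounded width and $c\to0$. By Proposition 5.1, $\lambda>0$. The train is therefore an $m$-spike wave with $\beta_m=c/\lambda$, and (2.5) follows from Theorem 2.2(ii). $\square$

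To apply Proposition 6.3 without a nondegeneracy assumption, we deform $w$ into a parabola. Fix $\ell>0$ with $w>0$ on $[0,\ell]$. Let $\zeta=\omega/(2\ell^3)$ and

$$w^t(x)=(1-t)w(x)+t\zeta(\ell^2-x^2),\qquad 0\le t\le1 .$$

For some $\sigma>0$ independent of $t$, we have $w^t\ge0$ and $-(w^t)'(x)\ge\sigma x$ on $(0,\ell]$. Also $\int_{-\ell}^\ell w^t\le\omega$. The first assertion of Lemma 6.1 holds for $w^t$, with the same proof.

Call $(h,\Delta)\in\mathcal P\times(0,\ell]$ an *arch* for $w^t$ if $P=w^t*\rho$ satisfies $P(\Delta s)-P(0)=h(s)$. Call $P(0)$ its *level*. Define

$$Q[\psi](x)=-\iint_{y<x<z}(w^t)'(z-y)\,\psi(y)\psi(z)\,dy\,dz,$$

$$\varphi(x)=\min\Big\{1,\frac{3x}\Delta,\frac{3(\Delta-x)}\Delta\Big\}^{1/3}\ \text{ on }[0,\Delta],\qquad \varphi=0\ \text{ elsewhere}.$$

**Lemma 6.4.**

*(i) For each $t$, there is at most one arch of a given level.*

*(ii) Suppose that $0<a\le1/3$ and that, for some $q$,*

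$$
Q[\varphi]\ge q\varphi^4,\qquad a(e^{1/a}-1)\,q\ge1. \tag{6.3}
$$

*Then every arch of width $\Delta$ satisfies $\rho\ge a\varphi$. For $\Delta\ge\Delta_->0$, such a number $a$ can be chosen independently of $t$ and $\Delta$.*

*(iii) Every arch has $\|h\|_{C^2}\le C$ and level at most $C\Delta$. For each $\Delta_->0$ there are $\varepsilon_1,s_0>0$ such that all arches with $\Delta\ge\Delta_-$ satisfy $h\ge2\varepsilon_1s(1-s)$, and $h'\ge2\varepsilon_1$ on $[0,s_0]$.*

**Proof.** Let $\Gamma=G\circ g^{-1}$. Integrating $\rho P'$ over $(0,x)$ and using the oddness of $(w^t)'$, we find

$$\Gamma(\rho)=Q[\rho]\qquad\text{on }(0,\Delta).$$

The function $\Gamma(y)/y^2$ is strictly increasing. Indeed, $(G/g^2)'(y)$ has the sign of $y(1+y)-2G(y)$, which is positive by (3.1).

This gives a comparison principle, by the usual argument for concave operators [8]. Let $\psi\ge0$ be continuous and positive exactly on $(0,\Delta')$, where $\Delta'\le\Delta$. Suppose that $\Gamma(\psi)\le Q[\psi]$ there, and that $\liminf\rho/\psi\ge1$ at both ends. Then $\rho\ge\psi$. Otherwise $\rho/\psi$ has an interior minimum $b\in(0,1)$, and at that point

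$$\Gamma(b\psi)=Q[\rho]\ge b^2Q[\psi]\ge b^2\Gamma(\psi)>\Gamma(b\psi).$$

Note also that, for any arch, $\rho$ is asymptotic to $1/\log(1/z)$ at distance $z\to0$ from either end.

(i) Take two arches with $\Delta_1\le\Delta_2$. The comparison principle gives $\rho_2\ge\rho_1$. If their levels $\int w^t\rho_i$ agree, then $\rho_1=\rho_2$.

(ii) The function $g^{-1}(y)=(e^{1/y}-1)^{-1}$ has logarithmic derivative at least $y^{-2}$. So $g^{-1}(y)/y^3$ increases on $(0,1/3]$. Hence

$$\Gamma(a\varphi)\le a\varphi\,g^{-1}(a\varphi)\le a\,g^{-1}(a)\,\varphi^4\le a^2q\varphi^4\le Q[a\varphi].$$

The comparison principle gives $\rho\ge a\varphi$. For $x\le\Delta/2$ we have $\int_0^x\varphi\ge\frac\Delta4\varphi(x)^4$. Restricting $z$ to $(\Delta/2,2\Delta/3)$ in the definition of $Q$, and using symmetry, we get $Q[\varphi]\ge\sigma\Delta^3\varphi^4/288$. So (6.3) holds for all small $a$, uniformly in $t$ and in $\Delta\ge\Delta_-$.

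(iii) Since $P(0)\ge0$, we have $\max h\le\omega\max\rho\le\omega(\max h+\frac12)$. So $\rho\le C$, which bounds $\|h\|_{C^2}$ and the level. By (ii), $h$ is uniformly positive on compact subsets of $(0,1)$, and

$$P'(0)=-\int_0^\Delta(w^t)'(z)\rho(z)\,dz\ge\sigma a\int_0^\Delta z\varphi(z)\,dz\ge\kappa .$$

Similarly $P'(\Delta)\le-\kappa$. Together with the $C^2$ bound, these estimates give the last claim. $\square$

**Proof of Theorem 2.3.** *The first assertion.* Choose $a\le1/3$ satisfying (6.3) for $t=0$ and $\Delta=\ell$, and set

$$
\theta_0=a\int_0^\ell w\varphi . \tag{6.4}
$$

Let $0<\theta<\theta_0$. By Lemma 6.4, every arch for $w$ of width $\ell$ has level greater than $\theta$. For a small $\Delta_->0$, every arch of width $\Delta_-$ has level less than $\theta$. With $\varepsilon_1,s_0$ from Lemma 6.4(iii) and $R_0$ large, let

$$\Omega=\Big\{h:\ \|h'\|_\infty<R_0,\ \inf_{0<s<1}\frac{h(s)}{s(1-s)}>\varepsilon_1,\ \min_{[0,s_0]}h'>\varepsilon_1\Big\}\times(\Delta_-,\ell)\times(-1,1).$$

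This set is admissible.

Fix $\Delta_0\in(\Delta_-,\ell)$. First deform the second component of $\Phi$ linearly into $\Delta-\Delta_0$. Then replace $w$ by $w^t$ in the other two components and let $t$ increase to $1$.

By Lemma 6.1, any zero of either homotopy is an arch with $\lambda=0$. By Lemma 6.4(iii), it satisfies the constraints on $h$ strictly. It has $\Delta\notin\{\Delta_-,\ell\}$, by the bounds on the level in the first homotopy and because $\Delta=\Delta_0$ in the second. So there are no zeros on $\partial\Omega$.

At $t=1$, let $N=\int\rho$ and let $\bar x$ be the barycenter of $\rho$. Then

$$P(x)=\text{const}-\zeta N(x-\bar x-\lambda)^2,\qquad \Pi[P(\Delta\,\cdot)]=\zeta N\Delta^2s(1-s).$$

The degree can therefore be computed on the three-dimensional space where $h=b\,s(1-s)$. There the map is

$$(b,\Delta,\lambda)\mapsto\big(b-\zeta\Delta^3F(b),\ \Delta-\Delta_0,\ 2\zeta\Delta^2F(b)\lambda\big),\qquad F(b)=\int_0^1g(bs(1-s))\,ds .$$

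The function $F$ is strictly concave and $C^1$ on $(0,\infty)$. The quotient $F(b)/b$ decreases from $\infty$ to $1/6$, and $\zeta\Delta_0^3<1$. So the map has exactly one zero with $b>0$, and its Jacobian there is positive. This zero is an arch for $w^1$, so it lies in $\Omega$.

Hence $\deg(\Phi,\Omega,0)=1$. By Lemma 6.4(i), $\Phi$ has exactly one zero in $\Omega$, and Proposition 6.3 applies.

*The second assertion.* Let $u$ be a nondegenerate simple bump, translated so that $\{u>1\}=(0,\Delta)$. Let $(h,\Delta,0)$ be the corresponding zero of $\Phi$.

We first check that $\Phi$ is differentiable at this zero. Every $\dot h\in X$ satisfies $|\dot h|\le C\|\dot h'\|_\infty h$, and $y^2g''(y)$ is bounded on bounded sets. So $h\mapsto g(h)$ is differentiable into $C[0,1]$. It follows from (W1) that

$$U(s)=\Delta\int_0^1w(\Delta(s-s'))\,g(h(s'))\,ds'$$

depends on $(h,\Delta)$ differentiably in $C_b^1(\mathbb R)$ and continuously in $C_b^2(\mathbb R)$, with $U''$ uniformly continuous. Since $P(\Delta\,\cdot)=K_{\lambda/\Delta}*U$, the map $\Phi$ is differentiable at $(h,\Delta,0)$.

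Let $(\dot h,\dot\Delta,\dot\lambda)$ lie in the kernel of the derivative, and put

$$\psi(x)=\dot h(x/\Delta)-xu'(x)\dot\Delta/\Delta .$$

At $x=\Delta s$, the variation of $P(\Delta s)$ is

$$w*(f'(u)\psi)-\dot\lambda u'+xu'\dot\Delta/\Delta .$$

By (6.1) it equals $\dot h(s)$. Thus

$$\psi=w*(f'(u)\psi)-\dot\lambda u'\qquad\text{on }[0,\Delta].$$

Multiply by $f'(u)u'$ and integrate. Since $w$ is even and $u'=w*(f'(u)u')$, we get $\dot\lambda\,\mathcal D(u)=0$. So $\dot\lambda=0$, and by nondegeneracy $\psi$ is a multiple of $u'$.

Now $\psi(0)=0$ and $u'(0)\ne0$ give $\psi=0$. Evaluating at $\Delta$ gives $\dot\Delta=0$, and then $\dot h=0$. The zero is therefore isolated and has index $\pm1$. Proposition 6.3 applies to a small ball around it. $\square$

## 7. A Mexican hat network

**Proof of Corollary 2.4.** Direct evaluation of $w(x)=11e^{-5|x|}-7e^{-3.5|x|}$ and its primitive gives

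$$w(3/70)>2.85,\qquad w(0.1)<1.74,\qquad w(0.2)<0.571,\qquad 0<w(0.3)<0.005,$$

$$\int_0^{0.025}w<0.091,\qquad 0.4089<\int_0^{0.3}w<0.409 .$$

The only positive zero of $w$ is $\frac23\log\frac{11}7<0.302$. Hence $\omega<0.82$, and (W3) holds.

To verify (H), note that $W=0.4$. Let $g_0=g(1/20)=1/\log21<1/3$. The concave function $g$ lies below its tangent at $1/20$, so

$$g(y)\le g_0-\tfrac{20}{21}g_0^2+\tfrac{400}{21}g_0^2\,y<\tfrac14+\tfrac52y .$$

Thus $0.9+0.4g(y)<1+y$ for $y\ge0$, which is (H).

It remains to estimate $\theta_0$. Take $t=0$ and $\Delta=\ell=0.3$. On $[0,\ell]$ the kernel is decreasing and convex. Let $\Xi$ be a random variable with distribution function $(10z)^{1/3}$ on $[0,0.1]$. Then

$$\mathbb E\,\Xi=0.025,\qquad \varphi(z)=\mathbb P(\Xi<z<\ell-\Xi).$$

For $0<x\le0.1$, let $Y$ be independent of $\Xi$, with density proportional to $\varphi$ on $(0,x)$. Then $\mathbb EY=4x/7$ and $\int_0^x\varphi=0.075\,\varphi(x)^4$. Integrating in $z$ gives

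$$Q[\varphi](x)=0.075\,\varphi(x)^4\ \mathbb E\big[w(\max(x,\Xi)-Y)-w(\ell-\Xi-Y)\big].$$

The mean of $\max(x,\Xi)-Y$ is convex in $x$, with end values $0.025$ and $3/70$. By Jensen's inequality, the first term has mean at least $w(3/70)>2.85$.

For the second term, $\Xi+Y$ lies in $[0,0.2]$ and has mean at most $23/280$. Bounding $w$ by its chord on $[0.1,0.3]$, we see that this term has mean at most $w(0.3)+\frac{23}{56}w(0.1)<0.72$. Hence $Q[\varphi]\ge0.159\,\varphi^4$ on $[0,0.1]$.

On $[0.1,0.15]$ we have $\varphi=1$ and

$$Q[\varphi]'(x)=(w*\varphi)'(x)=\mathbb E\big[w(x-\Xi)-w(\ell-\Xi-x)\big]\ge0 .$$

By symmetry, $Q[\varphi]\ge0.159\,\varphi^4$ on all of $[0,\ell]$. Since $\frac13(e^3-1)\cdot0.159>1$, condition (6.3) holds with $a=1/3$.

Finally, the primitive of $w$ is concave on $[0,\ell]$, so

$$\int_0^\ell w\varphi=\mathbb E\int_\Xi^{\ell-\Xi}w\ \ge\ \int_0^{0.3}w-\int_0^{0.025}w-0.025\,w(0.2)>0.303 .$$

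By (6.4), $\theta_0>0.101>1-I$. Theorems 2.1–2.3 now apply. $\square$
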